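\documentclass[final]{siamltex}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newtheorem{assumption}{Assumption}

\title{Uniformly valid and efficient confidence intervals for normal map formulations of high-dimensional stochastic variational inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct confidence intervals for the solution of a stochastic variational inequality over a box, when the number $q$ of variables grows with the sample size $n$. The intervals are computed from one sample average approximation, one Newton step and one convex program. Their coverage is guaranteed uniformly over the problem data, with no nondegeneracy condition. If $q\le n/\log^9 n$, then for all but a vanishing fraction of right-hand sides an individual interval is asymptotically as short as that of an oracle who knows the active constraints, and simultaneous intervals can be given width of order $\sqrt{(\log n)/n}$. This holds even in dimensions where the active constraints cannot be identified. The range of $q$ is optimal up to logarithms: when $q\gg n\log^2 n$, there are problems for which no uniformly valid interval has length of order $n^{-1/2}$ at typical right-hand sides.
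\end{abstract}

\section{Introduction}\label{s:intro}

The subject of this paper is inference for a stochastic variational inequality (SVI) with many variables. Let $S=S_1\times\cdots\times S_q$ be a box in $\Rset^q$. Each $S_k$ is a closed interval with nonempty interior and may be unbounded. Let $\xi$ be a random vector, let $F(x,\xi)$ take values in $\Rset^q$, and put $f_0(x)=E[F(x,\xi)]$. The SVI asks for a point $x\in S$ with
\begin{equation}\label{e:svi}
0\in f_0(x)+N_S(x),
\end{equation}
where $N_S(x)$ is the normal cone to $S$ at $x$. This format contains systems of equations, mixed complementarity problems, and the optimality conditions of stochastic programs with bounds.

We observe independent copies $\xi^1,\dots,\xi^n$ of $\xi$. The sample average approximation (SAA) with $m$ observations replaces $f_0$ by $f_m=m^{-1}\sum_{i\le m}F(\cdot,\xi^i)$. For $g:S\to\Rset^q$, Robinson's normal map \cite{rob} is
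\[
g_S(z)=g(\Pi_S(z))+z-\Pi_S(z),
\]
where $\Pi_S$ is the Euclidean projector. The solutions of \eqref{e:svi} are the points $x_0=\Pi_S(z_0)$ with $(f_0)_S(z_0)=0$. We seek confidence intervals for the coordinates of $z_0$. Projecting them onto the sets $S_k$ gives intervals for $x_0$.

The limit law of SAA solutions is piecewise normal, and it depends discontinuously on $z_0$ \cite{kr,lb}. Lu \cite{lu} showed that a single ellipsoid is nevertheless an asymptotically exact confidence region. Its bounding box gives simultaneous intervals, of width about $\sqrt{q/n}$. Lu also proposed a closed-form individual interval and proved it exact in two cases, one being that at most two cells of the normal manifold meet at $z_0$. In other cases it was observed to perform reasonably. Exact individual intervals for general polyhedra were then obtained in \cite{llb,ll,lliu}, and methods based on stochastic approximation in \cite{yl}. These results fix the problem and let $n\to\infty$, so that the SAA solution eventually shares a cell with $z_0$. A large problem need not reach that stage. If the coordinates of $z_0$ are spread out, about $q/\sqrt n$ of them lie within sampling error of a bound.

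A second approach avoids the limit law. It includes universal confidence sets \cite{pfl,vog}, inversion of the optimality conditions \cite{hss}, and sample splitting \cite{tk}. These methods give a region for the whole solution, whose projection on one coordinate is generally conservative. Uniformly valid tests for parameters near a boundary have been developed in econometrics \cite{mcc,ket}, recently with high-dimensional constraints \cite{fry}. For smooth unconstrained equations in growing dimension, see \cite{lin}. We know of no interval for an SVI that is valid at every solution and is also efficient in dimensions where the active set cannot be identified.

We construct such an interval and determine, up to logarithms, the dimensions in which one exists. There are three main results.
\begin{enumerate}
\item The individual interval \eqref{e:ind} has coverage at least $1-\alpha-C_0n^{-1/8}$, where $C_0$ is an absolute constant (Theorem \ref{t:valid}). This holds for every $q\le n$, every pattern of degeneracy and every covariance matrix, singular or not.
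\item Replace $F$ by $F-b$, and measure sets of right-hand sides $b$ by any density whose logarithm is Lipschitz. If $q\le n/\log^9n$, then for all but a vanishing fraction of $b$ the interval has the oracle length (Corollary \ref{c:main}). For the same $b$, the simultaneous intervals can be given width $O(\sqrt{(\log n)/n})$, and Lu's closed-form interval is asymptotically exact. The Jacobian of $f_0$ need not be sparse, symmetric or monotone.
\item If $q\gg n\log^2n$, no uniformly valid interval can have the property in item 2, even for an affine strongly monotone problem with Gaussian noise (Theorem \ref{t:lower}).
\end{enumerate}

The method linearizes the normal map at a pilot solution, as in \cite{lu}. It then bounds the error made by the linearization through a system of inequalities that certifies a box containing $z_0$. The main step in the analysis is Theorem \ref{t:typical}. It shows that for most $b$ the nearly degenerate constraints, although numerous, hardly influence each other or a given coordinate.

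Several ingredients come from elsewhere. Certifying a solution by a fixed-point theorem on a box is the idea of verified computation; see \cite{acp} for complementarity problems. Widening an interval by a bound on its bias is a familiar device \cite{ak}, as is controlling a nonsmooth remainder by a margin condition \cite{lv}. Here the analogue of the margin condition is proved for typical data, and coverage does not depend on it. Randomizing an arbitrary instance follows smoothed analysis \cite{st}. The lower bound uses two priors that the noise makes indistinguishable, as in \cite{lns,cl}.

We treat boxes only. The procedure needs a known bound $K$ on the constants of the problem; in the regime of item 2 this bound enters only lower-order terms of the individual interval. The powers of $\log n$ have not been optimized.

Below, $\|\cdot\|$ is the Euclidean norm or the operator norm, $e_k$ is the $k$th unit vector, $a_+=\max\{a,0\}$, and $dg$ is the Jacobian of $g$. Inequalities and absolute values of vectors are taken coordinatewise. The letter $C$ denotes constants that may change from line to line. We fix $\alpha\in(0,1/2)$ and let $\zeta$ be the $1-\alpha/2$ quantile of the standard normal law.

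Section \ref{s:box} gives deterministic results on normal maps. Section \ref{s:lim} studies SAA solutions and typical right-hand sides. Sections \ref{s:sim} and \ref{s:ind} treat simultaneous and individual intervals. Section \ref{s:low} contains an example and the lower bound.

\section{Normal maps induced by boxes}\label{s:box}

Nothing in this section is random. Call the index $k$ \emph{constrained} if $S_k\neq\Rset$. Let $\cD$ be the set of diagonal matrices with entries in $[0,1]$ and with $D_{kk}=1$ for every unconstrained $k$. For $y\in\Rset^q$, define $D(y)\in\cD$ by setting $D_{kk}(y)=1$ if $y_k$ is interior to $S_k$, and $D_{kk}(y)=0$ otherwise. The \emph{margin} $\delta_k(y)$ is the distance from $y_k$ to the nearest finite endpoint of $S_k$. It is $+\infty$ if $k$ is unconstrained.

For a $q\times q$ matrix $A$ and $D\in\cD$, put
\[
M=M(A,D)=AD+I-D,\qquad R=R(A,D)=M^{-1}(I-A).
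\]
With $A=dg(\Pi_S(y))$ and $D=D(y)$, the matrix $M$ is the derivative of $g_S$ on a cell containing $y$. The entry $R_{jk}$ measures the effect on coordinate $j$ when coordinate $k$ crosses an endpoint. For a $0$--$1$ matrix $D$ we write $s_k=1-2D_{kk}$, and define
\[
\bar R_{jk}=|R_{jk}|\quad(k\ne j),\qquad \bar R_{jj}=(s_jR_{jj})_+ .
\]

Let $K\ge1$. We call $A$ \emph{$K$-regular} if $\|A\|\le K$ and $\|M(A,D)^{-1}\|\le K$ for all $D\in\cD$. Constants $C$ in this section depend only on $K$.

\begin{lemma}\label{l:basic}
Let $A$ be $K$-regular, let $D\in\cD$ be a $0$--$1$ matrix, and put $\Gamma=2K^2$.
\begin{enumerate}
\item[(a)] $\|R\|\le\Gamma$.
\item[(b)] If $k$ is constrained and $D'=D+s_ke_ke_k^T$, then
\[
\det M(A,D')/\det M(A,D)=1-s_kR_{kk}\ge1/\Gamma .
\]
\item[(c)] If $\|A'-A\|\le\theta\le1/(2K)$, then $A'$ is $2K$-regular. Replacing $A$ by $A'$ changes $M^{-1}$ and $R$ by at most $C\theta$ in norm.
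\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate. Part (c) follows from the Neumann series, since $M$ changes by at most $\theta$. For (b), let $\lambda\in[0,1]$ and note that
\[
M^{-1}M(A,D+\lambda s_ke_ke_k^T)=I-\lambda s_kRe_ke_k^T .
\]
The number $1-\lambda s_kR_{kk}$ is both the determinant and an eigenvalue of this matrix. The inverse of the matrix has norm at most $K\|M\|\le\Gamma$. Hence $|1-\lambda s_kR_{kk}|\ge1/\Gamma$ on $[0,1]$, and the sign is positive by continuity from $\lambda=0$.
\end{proof}

The next theorem certifies that a box contains a zero of $g_S$, and it bounds the error of a Newton step. For $\eta\ge0$ and $h\in\Rset^q_+$, write
\[
Q(h)=\sqrt q\,\|h\|_\infty(\eta+K\|h\|_\infty).
\]

\begin{theorem}\label{t:box}
Let $g:S\to\Rset^q$ be continuously differentiable, with $\|dg(x)-dg(x')\|\le K\|x-x'\|_\infty$ on $S$. Let $y\in\Rset^q$, and let $A$ satisfy $\|A-dg(\Pi_S(y))\|\le\eta$. Suppose that $M=M(A,D(y))$ is invertible. Put $v=-M^{-1}g_S(y)$, $\ell_j=\|M^{-T}e_j\|$ and $\delta_k=\delta_k(y)$, and let $h\in\Rset^q_+$.
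\begin{enumerate}
\item[(a)] If for every $j$
\[
h_j\ge|v_j|+\sum_k\bar R_{jk}(h_k-\delta_k)_++\ell_jQ(h),
\]
then $g_S(y+u)=0$ for some $u$ with $|u|\le h$.
\item[(b)] If $g_S(y+u)=0$ and $|u|\le h$, then for every $j$
\[
|u_j-v_j|\le\sum_k|R_{jk}|(h_k-\delta_k)_++\ell_jQ(h).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Write $D=D(y)$ and $x=\Pi_S(y)$. Define $w(u)$ and $r(u)$ by
\[
\Pi_S(y+u)=x+Du+w(u),\qquad g(\Pi_S(y+u))=g(x)+A(Du+w(u))+r(u).
\]
Substitution into the normal map gives
\begin{equation}\label{e:identity}
M^{-1}g_S(y+u)=u-v-Rw(u)+M^{-1}r(u).
\end{equation}
Let $|u|\le h$. Since $|\Pi_S(y+u)-x|\le|u|$, we have $\|r(u)\|\le(\eta+K\|u\|_\infty)\|u\|\le Q(h)$.

The number $w_k(u)$ is the integral, over $\theta$ from $0$ to $u_k$, of $1\{y_k+\theta\in\operatorname{int}S_k\}-D_{kk}$. This integrand equals $0$ or $s_k$, and it vanishes for $|\theta|<\delta_k$. Thus
\[
w_k(u)=s_k\sgn(u_k)\lambda_k,\qquad 0\le\lambda_k\le(h_k-\delta_k)_+ .
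\]
Part (b) now follows from \eqref{e:identity}.

For (a), consider a face $u_j=\sigma h_j$ of the box $|u|\le h$, where $\sigma=\pm1$. On it, $\sigma$ times the $j$th component of \eqref{e:identity} is at least
\[
h_j-|v_j|-s_jR_{jj}\lambda_j-\sum_{k\ne j}|R_{jk}|\lambda_k-\ell_jQ(h).
\]
This is nonnegative by hypothesis. The Poincar\'e--Miranda theorem gives a zero in the box.
\end{proof}

For a set $U$ of constrained indices, define
\[
\beta_j(R,U)=\sum_{k\in U}|R_{jk}|,\qquad \beta(R,U)=\max_j\beta_j(R,U),\qquad
\iota(R,U)=\max_{j\in U}\sum_{k\in U\setminus\{j\}}|R_{jk}|,
\]
with $\iota(R,\emptyset)=0$. We will take $U$ to be the set of nearly degenerate indices. The quantity $\iota$ measures how strongly they interact. When it is small, the inequalities in Theorem \ref{t:box}(a) have a small solution, whatever the cardinality of $U$.

\begin{lemma}\label{l:solve}
In the setting of Lemma \ref{l:basic}, suppose that $\iota(R,U)\le1/(2\Gamma)$. Let $a>0$ and $H=2\Gamma(1+\beta(R,U))a$. Let $\delta_k\ge0$ for all $k$, with $\delta_k\ge H$ for $k\notin U$. Then some $h\in\Rset^q_+$ with $\|h\|_\infty\le H$ satisfies
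\[
h_j\ge a+\sum_k\bar R_{jk}(h_k-\delta_k)_+\quad\text{for all }j.
\]
\end{lemma}

\begin{proof}
Take $h_j=2\Gamma a$ on $U$ and $h_j=H$ off $U$. Only indices in $U$ contribute to the sum. For $j\notin U$ the right side is at most $a+2\Gamma a\beta(R,U)\le H$. For $j\in U$, Lemma \ref{l:basic}(b) gives $\bar R_{jj}\le1-1/\Gamma$. The right side is then at most $a+(2\Gamma a-2a)+a=h_j$.
\end{proof}

The matrix $R$ jumps when the cell changes. The last lemma shows that $\beta_j$ and $\iota$ stay under control, even if every index in $U$ is switched.

\begin{lemma}\label{l:transfer}
In the setting of Lemma \ref{l:basic}, suppose that $\iota(R,U)\le1/(2\Gamma)$. Let $\|A'-A\|\le\theta\le1/(2K)$, and let the $0$--$1$ matrix $D'\in\cD$ agree with $D$ off $U$. Then $M'=M(A',D')$ and $R'=R(A',D')$ satisfy, for all $j$,
\begin{gather*}
\beta_j(R',U)\le C(\beta_j(R,U)+\sqrt q\,\theta),\qquad \iota(R',U)\le C(\iota(R,U)+\sqrt q\,\theta),\\
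\|(M'^{-T}-M^{-T})e_j\|\le C(\beta_j(R,U)+\theta).
\end{gather*}
\end{lemma}

\begin{proof}
By Lemma \ref{l:basic}(c), changing $A$ to $A'$ moves each row of $M'^{-1}$ and $R'$ by at most $C\theta$ in Euclidean norm, and hence by at most $C\sqrt q\,\theta$ in $\ell_1$ norm. We may therefore assume $A'=A$.

Put $\Delta=D'-D$, so that $\Delta_{kk}\in\{0,s_k\}$. From $M-M'=(I-A)\Delta$ we obtain
\begin{equation}\label{e:resolvent}
M'^{-1}-M^{-1}=R'\Delta M^{-1},\qquad R'=R+R'\Delta R .
\end{equation}
For $k\in U$, the second identity reads
\[
(1-\Delta_{kk}R_{kk})R'_{jk}=R_{jk}+\sum_{l\in U\setminus\{k\}}R'_{jl}\Delta_{ll}R_{lk}.
\]
The factor on the left is at least $1/\Gamma$. Abbreviate $\beta_j=\beta_j(R,U)$, $\beta'_j=\beta_j(R',U)$ and $\iota=\iota(R,U)$. Summing absolute values over $k\in U$ gives $\beta_j'/\Gamma\le\beta_j+\iota\beta_j'$. Hence $\beta_j'\le2\Gamma\beta_j$.

If $j\in U$, then $\beta_j\le\Gamma+\iota\le2\Gamma$. Summing over $k\in U\setminus\{j\}$ instead gives
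\[
\sum_{k\in U\setminus\{j\}}|R'_{jk}|\le\Gamma(\iota+\iota\beta'_j)\le C\iota .
\]
Finally, row $j$ of $R'\Delta M^{-1}$ has norm at most $K\beta'_j$, which proves the last claim.
\end{proof}

\section{Limiting properties}\label{s:lim}

From now on $q\le n$. Our first two assumptions are quantitative counterparts of the smoothness and homeomorphism assumptions in \cite{lu}. Both involve a known constant $K\ge1$.

\begin{assumption}\label{a:1}
(a) For every $\xi$ the map $F(\cdot,\xi)$ is continuously differentiable on $S$, and for all $x,x'\in S$,
\[
\|d_xF(x,\xi)\|\le K,\qquad \|d_xF(x,\xi)-d_xF(x',\xi)\|\le K\|x-x'\|_\infty .
\]
(b) $E\exp\ip{w}{F(x,\xi)-f_0(x)}\le\exp(K^2\|w\|^2/2)$ for all $x\in S$ and $w\in\Rset^q$.
\end{assumption}

The Lipschitz condition in (a) is vacuous for affine maps, whose matrices may be dense. It also allows nonlinear terms of network type. In these, each component depends on boundedly many variables, each variable enters boundedly many components, and the second derivatives are bounded.

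\begin{assumption}\label{a:2}
The matrix $df_0(x)$ is $K$-regular for every $x\in S$.
\end{assumption}

This holds, with a suitable $K$, when $f_0$ is strongly monotone with modulus $\mu$. Indeed, in that case $\ip{Mu}{Du}\ge\mu\|Du\|^2$, which bounds first $Du$ and then $(I-D)u$ by multiples of $\|Mu\|$.

Pourciau's theorem \cite{pou} states that a locally Lipschitz map of $\Rset^q$ is a homeomorphism onto $\Rset^q$ if all matrices in its Clarke Jacobians have uniformly bounded inverses. The Clarke Jacobian of $(f_0)_S$ at $z$ lies in $\{M(df_0(\Pi_S(z)),D):D\in\cD\}$. So under Assumption \ref{a:2}, $(f_0)_S$ is a homeomorphism with a $K$-Lipschitz inverse. In particular, $z_0$ exists and is unique.

Asymptotic statements refer to a sequence of problems indexed by $n$. Everything except $K$ may depend on $n$, including the coordinate $j$ of interest. The next assumption is used for lengths and for exactness. It is not used for the coverage guarantees.

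\begin{assumption}\label{a:3}
For each sample size $m\in[n/\log n,n]$ that is used, the SAA problem has at most one solution with probability tending to $1$.
\end{assumption}

It holds if every $F(\cdot,\xi)$ is strictly monotone. It also holds if every $F(\cdot,\xi)$ is affine, by Lemmas \ref{l:conc} and \ref{l:basic}(c) and Pourciau's theorem.

For $n/\log n\le m\le n$, put
\begin{equation}\label{e:eta}
\eta=8K\sqrt{(\log n)/m},\qquad t=n^{-1/2}\log^2n .
\end{equation}
Then $\eta\le8Kn^{-1/2}\log n$, so $\eta/t\to0$.

\begin{lemma}\label{l:conc}
Suppose that Assumption \ref{a:1} holds. Fix $x\in S$, and let $\bar f$ be an average of $F(\cdot,\xi^i)$ over at least $m$ observations. Then $\|d\bar f(x)-df_0(x)\|\le\eta$ with probability at least $1-2/n$. For any fixed set of at most $2q$ vectors $w$, the bounds $|\ip{w}{\bar f(x)-f_0(x)}|\le\eta\|w\|$ all hold with probability at least $1-1/n$.
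\end{lemma}

\begin{proof}
The centered Jacobians have norm at most $2K$. Apply the matrix Hoeffding inequality \cite[Theorem 1.3]{tro} to their symmetric dilations. It bounds the first failure probability by $2q\exp(-m\eta^2/(32K^2))=2qn^{-2}$. By Assumption \ref{a:1}(b), the second is at most $4q\exp(-m\eta^2/(2K^2))=4qn^{-32}$.
\end{proof}

Let $M_0$ and $R_0$ be the matrices of Section \ref{s:box} for $A=df_0(x_0)$ and $D=D(z_0)$. Let $\Sigma_0$ be the covariance matrix of $F(x_0,\xi)$. Define
\[
U_0=\{k:\delta_k(z_0)\le t\},\qquad \beta_j^0=\beta_j(R_0,U_0),\qquad p_j=M_0^{-T}e_j,\qquad \sigma_j^2=p_j^T\Sigma_0p_j .
\]
The \emph{oracle length} is $2\zeta\sigma_j/\sqrt n$. It is the length of the Wald interval that one would use if the active constraints were known. In fixed dimension and at a nondegenerate solution, $\sigma_j^2$ is the asymptotic variance of the SAA solution. For its local minimax optimality in such settings see \cite{dr,ddj}.

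We say that the problems are \emph{weakly coupled} if
\[
\iota(R_0,U_0)\to0\quad\text{and}\quad\beta(R_0,U_0)=O(1).
\]
We say that coordinate $j$ is \emph{insensitive} if $\beta_j^0\log n\to0$. Neither condition limits the size of $U_0$. In results that assume weak coupling, $C$ may depend on $K$ and on the bound for $\beta(R_0,U_0)$.

\begin{theorem}\label{t:saa}
Suppose that Assumptions \ref{a:1} and \ref{a:2} hold, that the problems are weakly coupled, and that $q(\log n)^4/n\to0$. For large $n$, with probability at least $1-3/n$, the map $(f_m)_S$ has a zero $z_m$ such that $\|z_m-z_0\|_\infty\le C\eta$ and, for all $j$,
\[
\big|(z_m-z_0)_j+\ip{p_j}{f_m(x_0)-f_0(x_0)}\big|\le C\eta(\beta_j^0+\sqrt q\,\eta).
\]
\end{theorem}

\begin{proof}
We apply Theorem \ref{t:box} with $g=f_m$, $y=z_0$ and $A=df_0(x_0)$. Here $v_j=-\ip{p_j}{f_m(x_0)-f_0(x_0)}$ and $\ell_j\le K$. By Lemma \ref{l:conc}, with probability at least $1-3/n$ we have $\|A-df_m(x_0)\|\le\eta$ and $\|v\|_\infty\le K\eta$.

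Take $a=(K+1)\eta$ and $U=U_0$ in Lemma \ref{l:solve}. Then $H\le C\eta\le t$ for large $n$, so that lemma yields a vector $h$ with $\|h\|_\infty\le C\eta$. Since $\sqrt q\,\eta\to0$, we have $\ell_jQ(h)\le C\sqrt q\,\eta^2\le\eta$ for large $n$. Thus $h$ satisfies the hypothesis of Theorem \ref{t:box}(a), which gives $z_m$. Part (b) gives the second bound, because $(h_k-\delta_k)_+=0$ off $U_0$.
\end{proof}

We now show that weak coupling and insensitivity are typical. Replacing $F$ by $F-b$ does not affect Assumptions \ref{a:1} and \ref{a:2}. The solution becomes $z_0=(f_0)_S^{-1}(b)$, where $f_0$ is the unshifted mean. Let $\gamma$ be a positive probability density on $\Rset^q$ such that, for some $\tau\in(0,1]$,
\begin{equation}\label{e:gamma}
|\log\gamma(b)-\log\gamma(b')|\le\|b-b'\|_1/\tau\quad\text{for all }b,b'.
\end{equation}
For instance, $b$ may be an arbitrary vector plus independent Laplace perturbations of scale $\tau$. The density $\gamma$ serves only to measure sets of problems, and no procedure below uses it.

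\begin{theorem}\label{t:typical}
Suppose that Assumptions \ref{a:1} and \ref{a:2} and condition \eqref{e:gamma} hold, and that $q\log^9n\le n\tau^2$. Fix $j$. For large $n$ there is a set $G_n\subset\Rset^q$, of $\gamma$-probability at least $1-C(\log n)^{-1/2}$, such that every $b\in G_n$ satisfies
\[
\iota(R_0,U_0)\le C(\log n)^{-1/8},\qquad\beta(R_0,U_0)\le C,\qquad\beta^0_j\le C(\log n)^{-2}.
\]
Here $C$ depends only on $K$.
\end{theorem}

\begin{proof}
Let $b$ have density $\gamma$, and write $z=z_0$. The hypothesis gives
\begin{equation}\label{e:small}
\sqrt q\,t/\tau\le(\log n)^{-5/2}.
\end{equation}
Since $(f_0)_S$ is bi-Lipschitz, $z$ has the density
\[
\pi(z)=\gamma((f_0)_S(z))\,\big|\det M(df_0(\Pi_S(z)),D(z))\big| .
\]
The difficulty is that $R_0$ and $U_0$ are dependent. We remove this dependence by rounding. Define $x^\circ\in S$ as follows. If $z_k\notin S_k$ or $k\in U_0$, let $x^\circ_k$ be the endpoint of $S_k$ nearest to $z_k$, taking the lower one in a tie. Otherwise let $x_k^\circ=z_k$. We will show that, given $x^\circ$, the set $U_0$ behaves like a sparse random set.

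\emph{Step 1.} If $x,x'\in S$ and $x'=x+\theta e_k$, then
\begin{equation}\label{e:frob}
\|df_0(x')-df_0(x)\|_F\le K|\theta|,
\end{equation}
where $\|\cdot\|_F$ is the Frobenius norm. By continuity it suffices to consider interior points. For $w\in\{-1,1\}^q$ and small $\lambda$, the vector
\[
f_0(x'+\lambda w)-f_0(x')-f_0(x+\lambda w)+f_0(x)
\]
equals $\int_0^\theta[df_0(x+re_k+\lambda w)-df_0(x+re_k)]e_k\,dr$. Its norm is therefore at most $K|\theta\lambda|$. Dividing by $\lambda$ and letting $\lambda\to0$ gives $\|(df_0(x')-df_0(x))w\|\le K|\theta|$. Averaging the square over $w$ proves \eqref{e:frob}.

\emph{Step 2.} Let $z_{-k}$ denote the coordinates of $z$ other than the $k$th. We claim that
\begin{equation}\label{e:site}
\Prob(k\in U_0\mid z_{-k},x_k^\circ)\le\rho:=Ct/\tau .
\end{equation}
If $x_k^\circ$ is not an endpoint of $S_k$, this probability is zero. Otherwise put $c=x_k^\circ$. The conditional density of $z_k$ is proportional to $\pi$ on a set that contains the whole half-line outside $S_k$ beyond $c$. Within that set, $k\in U_0$ implies $|z_k-c|\le t$.

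Let $z$ and $z'$ differ only in coordinate $k$, with $|z_k-c|\le t$, and with $z'_k$ on the outer half-line within distance $\tau$ of $c$. It suffices to show that $\pi(z)\le C\pi(z')$, because the two ranges have lengths at most $2t$ and exactly $\tau$.

The projections $x$ and $x'$ of these points differ only in coordinate $k$, and by at most $t$. Hence, by \eqref{e:small},
\[
\|(f_0)_S(z)-(f_0)_S(z')\|_1\le K\sqrt q\,t+t+\tau\le C\tau .
\]
By \eqref{e:gamma}, the two values of $\gamma$ have a bounded ratio.

For the determinants, put $A=df_0(x)$, $A'=df_0(x')$ and $D'=D(z')$. By Lemma \ref{l:basic}, replacing $D(z)$ by $D'$ changes the determinant by a bounded factor. Next,
\[
\frac{\det M(A,D')}{\det M(A',D')}=\det(I+X),\qquad X=M(A',D')^{-1}(A-A')D' .
\]
By \eqref{e:frob}, the singular values of $X$ sum to at most $\sqrt q\,\|X\|_F\le K^2\sqrt q\,t\le K^2$. Therefore $|\det(I+X)|\le\exp(K^2)$. This proves \eqref{e:site}.

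\emph{Step 3.} The pair $(z_{-k},x_k^\circ)$ determines $x^\circ$ and $U_0\setminus\{k\}$. So \eqref{e:site} and induction give
\begin{equation}\label{e:dom}
\Prob(V\subset U_0\mid x^\circ)\le\rho^{|V|}\quad\text{for every index set }V.
\end{equation}
Condition on $x^\circ$. The matrix $R^\circ=R(df_0(x^\circ),D(x^\circ))$ is then fixed, and its rows have Euclidean norm at most $\Gamma=2K^2$. Put $\epsilon=(\log n)^{-1/8}$ and $\lambda=4(\log n)/\epsilon$. For each row $i$, let
\[
V_i=\{i\}\cup\{k:|R^\circ_{ik}|>1/\lambda\}.
\]
Then $|V_i|\le1+\Gamma^2\lambda^2\le C(\log n)^{9/4}$. By \eqref{e:dom} and \eqref{e:small}, the probability that some $V_i$ contains two elements of $U_0$ is at most
\[
Cq\rho^2(\log n)^{9/2}\le C(\log n)^{-1/2}.
\]

For the remaining entries, put $X_i=\sum_{k\in U_0\setminus V_i}|R^\circ_{ik}|$. Expand the product below, and use \eqref{e:dom} together with the inequality $e^a-1\le2a$ on $[0,1]$:
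\[
E[e^{\lambda X_i}\mid x^\circ]
=E\Big[\prod_{k\notin V_i}\big(1+(e^{\lambda|R^\circ_{ik}|}-1)1\{k\in U_0\}\big)\,\Big|\,x^\circ\Big]
\le\exp(2\lambda\rho\Gamma\sqrt q).
\]
By \eqref{e:small}, $2\rho\Gamma\sqrt q\le\epsilon/2$ for large $n$. Hence $X_i>\epsilon$ with probability at most $e^{-\lambda\epsilon/2}=n^{-2}$, and we may take a union bound over $i$.

Finally, $E[\beta_j(R^\circ,U_0)\mid x^\circ]\le\rho\Gamma\sqrt q\le C(\log n)^{-5/2}$, so Markov's inequality controls row $j$. Altogether, with probability at least $1-C(\log n)^{-1/2}$,
\[
\iota(R^\circ,U_0)\le\epsilon,\qquad\beta(R^\circ,U_0)\le\Gamma+\epsilon,\qquad\beta_j(R^\circ,U_0)\le(\log n)^{-2}.
\]
The first bound uses the fact that, for $i\in U_0$, the only element of $V_i\cap U_0$ is $i$ itself.

\emph{Step 4.} The matrices $D(x^\circ)$ and $D(z_0)$ agree off $U_0$, and $\|x^\circ-x_0\|_\infty\le t$. Apply Lemma \ref{l:transfer} with $\theta=Kt$. Since $\sqrt q\,t\le(\log n)^{-5/2}$, the bounds for $R^\circ$ give the stated bounds for $R_0$.
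\end{proof}

\section{Simultaneous confidence intervals}\label{s:sim}

Choose an integer $m$ with $n/\log n\le m\le n/3$, and define $\eta$ by \eqref{e:eta}. Divide the sample into blocks of sizes $m$, $m$ and $n'=n-2m$.

From the first block, compute a zero $\tilde z$ of $(f_m)_S$. If there is none, set $\tilde z=0$. Put $\tilde x=\Pi_S(\tilde z)$.

Let $A$ be the average of $d_xF(\tilde x,\xi^i)$ over the second block. Form $M$, $R$, $\bar R$, $\ell_j$ and $\delta_k$ as in Section \ref{s:box}, with $y=\tilde z$ and $D=D(\tilde z)$.

Let $\hat f$ be the average of $F(\cdot,\xi^i)$ over the third block, and compute the Newton step
\begin{equation}\label{e:newton}
\hat v=-M^{-1}\hat f_S(\tilde z).
\end{equation}
Now let $h$ be the least solution in $\Rset^q_+$ of
\begin{equation}\label{e:cert}
h_j\ge|\hat v_j|+\ell_j\eta+\sum_k\bar R_{jk}(h_k-\delta_k)_++\ell_jQ(h),\qquad j=1,\dots,q.
\end{equation}
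The right side is continuous, convex and nondecreasing in $h$. Iterating it from $h=0$ gives an increasing sequence that lies below every solution. So if \eqref{e:cert} has a solution, it has a least one. That solution can also be found by minimizing $\sum_jh_j$ subject to \eqref{e:cert}, which is a convex program.

If $M$ is singular or \eqref{e:cert} has no solution, we say that \emph{certification fails}. In that case we put
\[
h_j=K(\|\hat f_S(\tilde z)\|+\sqrt q\,\eta)\quad\text{for all }j.
\]
In either case the simultaneous intervals are $[\tilde z_j-h_j,\tilde z_j+h_j]$.

\begin{theorem}\label{t:simvalid}
Under Assumptions \ref{a:1} and \ref{a:2}, $\Prob(|z_0-\tilde z|\le h)\ge1-3/n$.
\end{theorem}

\begin{proof}
Put $W=\hat f(\tilde x)-f_0(\tilde x)$. Let $\cE$ be the event that $\|A-df_0(\tilde x)\|\le\eta$, that $\|W\|_\infty\le\eta$, and, if $M$ is invertible, that $|(M^{-1}W)_j|\le\ell_j\eta$ for all $j$. Apply Lemma \ref{l:conc} to the second block given the first, and to the third block given the other two. This gives $\Prob(\cE)\ge1-3/n$.

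Assume that $\cE$ occurs. If certification succeeds, the vector $v=-M^{-1}(f_0)_S(\tilde z)$ satisfies
\begin{equation}\label{e:v}
v=\hat v+M^{-1}W .
\end{equation}
So \eqref{e:cert} implies the hypothesis of Theorem \ref{t:box}(a) for $g=f_0$. The resulting zero of $(f_0)_S$ must be $z_0$.

If certification fails, the Lipschitz property of $(f_0)_S^{-1}$ gives
\[
\|z_0-\tilde z\|\le K\|(f_0)_S(\tilde z)\|\le K(\|\hat f_S(\tilde z)\|+\sqrt q\,\eta).
\]
\end{proof}

When certification succeeds, this proof uses Assumption \ref{a:2} only for uniqueness. Without that assumption, on the event $\cE$ a solution of \eqref{e:cert} still certifies that the box contains a true solution.

\begin{theorem}\label{t:simshort}
Suppose that Assumptions \ref{a:1}--\ref{a:3} hold, that the problems are weakly coupled, and that $q(\log n)^4/n\to0$. Then, with probability tending to $1$, certification succeeds, $\|h\|_\infty\le C\eta$, and for all $j$
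\begin{equation}\label{e:rows}
\sum_k|R_{jk}|(h_k-\delta_k)_+\le C\eta(\beta_j^0+\sqrt q\,\eta),\qquad
\|M^{-T}e_j-p_j\|\le C(\beta_j^0+\eta).
\end{equation}
\end{theorem}

\begin{proof}
By Theorem \ref{t:saa} and Assumption \ref{a:3}, with probability tending to $1$ the event $\cE$ occurs and $\|\tilde z-z_0\|_\infty\le C\eta$. We work on this event, with $n$ large.

Since $\eta/t\to0$, the matrices $D(\tilde z)$ and $D(z_0)$ agree off $U_0$, and $\delta_k\ge t/2$ for $k\notin U_0$. Also $\|A-df_0(x_0)\|\le C\eta$. Hence $A$ is $2K$-regular and $\ell_j\le2K$. Lemma \ref{l:transfer} gives the second bound in \eqref{e:rows}, together with
\begin{equation}\label{e:moved}
\iota(R,U_0)\to0,\qquad\beta_j(R,U_0)\le C(\beta_j^0+\sqrt q\,\eta)\le C .
\end{equation}

Apply Theorem \ref{t:box}(b) with $g=f_0$ and $u=z_0-\tilde z$, on the cube of half-side $C\eta$. Only indices in $U_0$ contribute to the sum there, so $\|v\|_\infty\le C\eta$. By \eqref{e:v}, $\|\hat v\|_\infty\le C\eta$ as well.

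Now use Lemma \ref{l:solve}, with $2K$ in place of $K$ and with $a=\|\hat v\|_\infty+(2K+1)\eta$. It gives a vector $h'$ with $\|h'\|_\infty\le C\eta\le t/2$. Since $\ell_jQ(h')\le C\sqrt q\,\eta^2\le\eta$, this vector solves \eqref{e:cert}. Thus $h\le h'$, and the first bound in \eqref{e:rows} follows from \eqref{e:moved}.
\end{proof}

With $m=\lfloor n/3\rfloor$ the widths are $O(\sqrt{(\log n)/n})$. When $q$ is a power of $n$, this is the order already required for $q$ independent normal means.

\section{Individual confidence intervals}\label{s:ind}

Fix $j$ and keep the notation of Section \ref{s:sim}. Put $\hat p=M^{-T}e_j$. Let $\hat\sigma_j^2$ be the sample variance, with divisor $n'$, of $\ip{\hat p}{F(\tilde x,\xi^i)}$ over the third block. Define
\[
B_j=\sum_k|R_{jk}|(h_k-\delta_k)_++\ell_jQ(h).
\]
If certification succeeds, our interval for $(z_0)_j$ is
\begin{equation}\label{e:ind}
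\tilde z_j+\hat v_j\ \pm\ \Big(\frac{\zeta\hat\sigma_j}{\sqrt{n'}}+B_j+K\ell_jn^{-9/16}\Big).
\end{equation}
Otherwise it is $\tilde z_j\pm h_j$. The term $B_j$ accounts for nonlinearity and for constraints that the pilot may have misclassified. The last term protects against a nearly singular covariance matrix.

Linear functionals $\ip{c}{x_0}$ with $\|c\|\le1$ are covered as well. One appends an unconstrained variable and the equation $x_{q+1}-\ip{c}{x}=0$. This preserves Assumptions \ref{a:1} and \ref{a:2} with a larger $K$.

\begin{theorem}\label{t:valid}
There is an absolute constant $C_0$ such that, under Assumptions \ref{a:1} and \ref{a:2}, the interval contains $(z_0)_j$ with probability at least $1-\alpha-C_0n^{-1/8}$.
\end{theorem}

\begin{proof}
Assume that $\cE$ occurs. If certification fails, the interval covers $(z_0)_j$ by the proof of Theorem \ref{t:simvalid}. If it succeeds, Theorem \ref{t:box}(b) and \eqref{e:v} give
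\begin{equation}\label{e:lin}
\big|(z_0)_j-\tilde z_j-\hat v_j-\ip{\hat p}{W}\big|\le B_j .
\end{equation}
Condition on the first two blocks, with $M$ invertible. It remains to show that
\begin{equation}\label{e:student}
|\ip{\hat p}{W}|\le\zeta\hat\sigma_j/\sqrt{n'}+K\ell_jn^{-9/16}
\end{equation}
has conditional probability at least $1-\alpha-C_0n^{-1/8}$.

The quantity $\ip{\hat p}{W}$ is the average of $n'\ge n/3$ independent copies of a centered variable $Y$. By Assumption \ref{a:1}(b), $E|Y|^3$ is at most an absolute constant times $(K\ell_j)^3$. Let $\sigma^2=EY^2$.

The theorem of Bentkus and G\"otze \cite{bg} bounds the Kolmogorov distance between Student's statistic and the standard normal law by an absolute constant times $E|Y|^3/(\sigma^3\sqrt{n'})$. If $\sigma\ge K\ell_jn^{-1/8}$, this is $O(n^{-1/8})$, which proves the claim. If $\sigma<K\ell_jn^{-1/8}$, Chebyshev's inequality shows that $|\ip{\hat p}{W}|>K\ell_jn^{-9/16}$ has probability at most $3n^{-1/8}$.
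\end{proof}

The next theorem shows that this guarantee has no first-order cost at insensitive coordinates.

\begin{theorem}\label{t:eff}
Under the hypotheses of Theorem \ref{t:simshort}, let coordinate $j$ be insensitive and let $m=\lceil n/\log n\rceil$. Then the interval has length
\[
2\zeta\sigma_j/\sqrt n+o_P(n^{-1/2}).
\]
If $\liminf\sigma_j>0$, its coverage probability converges to $1-\alpha$.
\end{theorem}

\begin{proof}
By Theorem \ref{t:simshort}, with probability tending to $1$ certification succeeds and
\[
\sqrt n\,B_j\le C\sqrt n\,\eta(\beta_j^0+\sqrt q\,\eta)\le C\big(\beta_j^0\log n+\sqrt{q/n}\,\log^2n\big)\to0 .
\]
On the same event $\ell_j\le2K$, so the last term in \eqref{e:ind} is $o(n^{-1/2})$.

Let $\sigma$ be as in the preceding proof. The fourth moment of $Y$ is bounded, so $\hat\sigma_j-\sigma\to0$ in probability. The triangle inequality for standard deviations and Assumption \ref{a:1} give
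\[
|\sigma-\sigma_j|\le K\|\hat p-p_j\|+K\|p_j\|\,\|\tilde x-x_0\|\le C(\beta_j^0+\sqrt q\,\eta)\to0 .
\]
Since $n'/n\to1$ and $\sigma_j\le K^2$, the length is as stated. If $\liminf\sigma_j>0$, then $\sqrt n\ip{\hat p}{W}/\sigma_j$ is asymptotically standard normal. The last claim then follows from \eqref{e:lin}.
\end{proof}

The same conditions justify Lu's closed-form interval \cite[equation (5.17)]{lu} in growing dimension. Let $z_n$ be the SAA solution for the whole sample, and let $x_n=\Pi_S(z_n)$. Put $p^n=M(df_n(x_n),D(z_n))^{-T}e_j$, and let $r_{nj}^2$ be the sample variance of $\ip{p^n}{F(x_n,\xi^i)}$ over $i\le n$. The interval is
\begin{equation}\label{e:lu}
(z_n)_j\pm\zeta r_{nj}/\sqrt n .
\end{equation}
If $z_n$ lies on the boundary of a cell, this formula uses the cell selected by $D(z_n)$.

\begin{proposition}\label{p:lu}
Under the hypotheses of Theorem \ref{t:simshort}, let coordinate $j$ be insensitive and let $\liminf\sigma_j>0$. Then $\sqrt n(z_n-z_0)_j/\sigma_j$ is asymptotically standard normal, and the coverage probability of \eqref{e:lu} converges to $1-\alpha$.
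\end{proposition}

\begin{proof}
Normality follows from Theorem \ref{t:saa} with $m=n$ and the Berry--Esseen theorem. It remains to show that $r_{nj}-\sigma_j\to0$ in probability.

With probability tending to $1$ we have $\|z_n-z_0\|_\infty\le C\eta$. By Lemma \ref{l:conc} at $x_0$ and Assumption \ref{a:1}(a), we then also have $\|df_n(x_n)-df_0(x_0)\|\le C\eta$. Lemma \ref{l:transfer} gives $\|p^n-p_j\|\to0$.

Let $\hat\Sigma$ be the sample covariance matrix of the vectors $F(x_0,\xi^i)$. These vectors are sub-Gaussian and $q\le n$, so $\|\hat\Sigma\|=O_P(1)$ \cite[Remark 5.40]{ver}. The triangle inequality for sample standard deviations gives
\[
\big|r_{nj}-(p_j^T\hat\Sigma p_j)^{1/2}\big|\le\|\hat\Sigma\|^{1/2}\|p^n-p_j\|+K\|p^n\|\,\|x_n-x_0\|\to0 .
\]
Finally, $p_j^T\hat\Sigma p_j-\sigma_j^2\to0$ in probability, by Chebyshev's inequality.
\end{proof}

Combining these results with Theorem \ref{t:typical} gives the main conclusion of the paper.

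\begin{corollary}\label{c:main}
Suppose that Assumptions \ref{a:1}--\ref{a:3} hold for the maps $F-b$. Let $\gamma$ satisfy \eqref{e:gamma}, let $q\log^9n\le n\tau^2$, and fix $j$.
\begin{enumerate}
\item[(a)] For every $b$, the coverage bounds of Theorems \ref{t:simvalid} and \ref{t:valid} hold.
\item[(b)] There are sets $G_n$, with $\gamma$-probability tending to $1$, such that the following holds for every choice of $b=b_n\in G_n$. With $m=\lceil n/\log n\rceil$, the individual interval has length $2\zeta\sigma_j/\sqrt n+o_P(n^{-1/2})$. With $m=\lfloor n/3\rfloor$, all simultaneous intervals have width at most $C\sqrt{(\log n)/n}$ with probability tending to $1$. If $\liminf\sigma_j>0$, then \eqref{e:ind} with $m=\lceil n/\log n\rceil$ and \eqref{e:lu} both have coverage converging to $1-\alpha$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assumptions \ref{a:1} and \ref{a:2} do not depend on $b$, which gives (a). For $b_n\in G_n$, Theorem \ref{t:typical} shows that the problems are weakly coupled and that coordinate $j$ is insensitive. Apply Theorems \ref{t:simshort} and \ref{t:eff} and Proposition \ref{p:lu}.
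\end{proof}

\section{An example and a lower bound}\label{s:low}

Let $S=\Rset^q_+$ with $q\ge2$, let $c=(1,\dots,1,0)^T/\sqrt{q-1}$, and let
\begin{equation}\label{e:ex}
F(x,\xi)=(I-e_qc^T)x-b-\xi,\qquad \xi\sim\mathcal N(0,I).
\end{equation}
This map is affine and strongly monotone with modulus $1/2$. Since $M^{-1}=I+e_qc^TD$, Assumptions \ref{a:1}--\ref{a:3} hold with $K=2$. We have $(z_0)_k=b_k$ for $k<q$, and
\[
(z_0)_q=g(b):=b_q+\frac1{\sqrt{q-1}}\sum_{k<q}(b_k)_+ .
\]
The sample mean $y=b+n^{-1}\sum_i\xi^i$ is sufficient for $b$. The SAA solution is given by the same formulas with $y$ in place of $b$. Also, $1\le\sigma_q^2\le2$. In this section $\gamma$ is the product of standard Laplace densities, which satisfies \eqref{e:gamma} with $\tau=1$.

The example shows first that typical problems are not nondegenerate in the usual sense. Under $\gamma$, the signs of $y_k$ and $b_k$ disagree independently for different $k$, each with probability of order $n^{-1/2}$. So when $q\gg\sqrt n$, the SAA solution misclassifies a growing number of constraints. Corollary \ref{c:main} nevertheless applies for $q\le n/\log^9n$.

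It shows next that \eqref{e:lu} needs a correction to be valid for all $b$. At $b=0$, the error $g(y)$ has mean $\sqrt{(q-1)/(2\pi n)}$ and variance at most $2/n$. The sample covariance matrix is independent of $y$, so $Er_{nq}^2\le2$. Hence the coverage of \eqref{e:lu} tends to zero whenever $q\to\infty$.

Finally, the example shows that the restriction on $q$ in Corollary \ref{c:main} cannot be relaxed, except for logarithmic factors. The next theorem drops the convention $q\le n$.

\begin{theorem}\label{t:lower}
Consider \eqref{e:ex} with $q/(n\log^2q)\to\infty$. Let $J_n$ be any intervals computed from the sample, possibly with randomization, such that
\[
\liminf_{n\to\infty}\ \inf_b\ \Prob_b\big((z_0)_q\in J_n\big)\ge1-\alpha .
\]
If $b$ is drawn from $\gamma$, then with probability at least $1-2\alpha-o(1)$ the length of $J_n$ is at least
\[
\frac{\sqrt q}{130\,n\log q}.
\]
The ratio of this bound to the oracle length tends to infinity.
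\end{theorem}

\begin{proof}
By sufficiency, we may take $J_n$ to be a randomized function of $y$. Put $\omega^2=8n\log q$ and
\[
w(s)=\tfrac18e^{-s^2/2}\big(\cos\omega s-e^{-\omega^2/2}\big).
\]
Then $\int w=0$ and $|w(s)|\le\frac12e^{-|s|}$. So $\frac12e^{-|s|}+w(s)$ is a probability density. Let $P_0$ be the joint law of $(b,y)$ when $b\sim\gamma$. Let $P_1$ be the joint law when the first $q-1$ factors of $\gamma$ are replaced by this density.

Let $\tilde w$ be the convolution of $w$ with the $\mathcal N(0,1/n)$ density. Completing the square gives
\begin{equation}\label{e:conv}
|\tilde w(s)|\le\tfrac14\exp\Big(-\frac{\omega^2}{4n}\Big)e^{-s^2/4}=\tfrac14q^{-2}e^{-s^2/4}.
\end{equation}
The laws of $y$ under $P_0$ and $P_1$ are therefore at total variation distance $O(1/q)$.

Consider the variable $g(b)-g(y)$, and let $\mu_i$ be its mean under $P_i$. Under either law it is a sum of independent terms. Since $|(b_k)_+-(y_k)_+|\le|b_k-y_k|$, its variance is at most $2/n$. Moreover,
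\[
\mu_1-\mu_0=\sqrt{q-1}\int_0^\infty s\,\big(w(s)-\tilde w(s)\big)\,ds .
\]
Two integrations by parts and the Riemann--Lebesgue lemma give
\[
\int_0^\infty se^{-s^2/2}\cos(\omega s)\,ds=-\omega^{-2}(1+o(1)).
\]
By \eqref{e:conv}, the contribution of $\tilde w$ is $O(q^{-2})=o(\omega^{-2})$. Hence
\[
\Delta:=|\mu_1-\mu_0|=(1+o(1))\frac{\sqrt q}{64\,n\log q},\qquad\text{and so}\quad\sqrt n\,\Delta\to\infty .
\]

Let $\cE_i$ be the event that $J_n$ comes within distance $\Delta/4$ of $g(y)+\mu_i$. The coverage hypothesis and Chebyshev's inequality give $P_i(\cE_i)\ge1-\alpha-o(1)$ for $i=0,1$. These events depend only on $y$ and the randomization. By the total variation bound, we also have $P_0(\cE_1)\ge1-\alpha-o(1)$. Thus
\[
P_0(\cE_0\cap\cE_1)\ge1-2\alpha-o(1).
\]
On this intersection, $J_n$ has length at least $\Delta/2$. For large $n$, this exceeds the stated bound.
\end{proof}

\end{document}
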